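\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\ii{\mathrm i}
\newcommand\ep{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\Pos{\mathcal P}
\newcommand\Nor{\mathcal N}
\newcommand\Wit{\mathcal W}
\DeclareMathOperator\hess{Hess}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}[thm]{Main Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\title[Complete semidefinite hierarchies]
{On the existence of complete semidefinite hierarchies for polynomial norms,
nonnegative forms and positive maps}
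\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider a convex cone together with a sequence of inner approximations, each of
them a projected spectrahedron of arbitrary size. Call this hierarchy complete if
every element of the cone shows up at some finite level. Ahmadi, de Klerk and Hall
asked whether there is a complete hierarchy for the forms of degree $d$ whose
$d$-th root is a norm. We show that the answer is no for every even $d\ge4$. For
$d\ge6$, such a hierarchy exists if and only if there are at most three variables.
We also decide the corresponding question for nonnegative forms in all cases, and
for positive maps between complex matrix algebras in all cases but one.

Scheiderer and Fawzi proved that nonnegative forms and positive maps can in general
not be described by one semidefinite program. Our results say when countably many
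programs do not suffice either. In particular, no hierarchy of semidefinite
relaxations of the separable states on $\C^3\otimes\C^4$ converges finitely for all
linear objective functions.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
We write $\N$ for the set of positive integers, $|x|$ for the Euclidean norm of a
real or complex vector $x$, and $S^{n-1}$ for the unit sphere in $\R^n$. A
\emph{form} is a homogeneous polynomial, with real coefficients unless we say
otherwise. A polynomial or a power series is called \emph{sos} if it is a sum of
squares of real polynomials or real power series, respectively. Real-valued
polynomial functions on $\C^n$ are regarded as polynomials in $2n$ real variables.
To a polynomial $f$ on $\R^n$, we attach the polynomial
\[b_f(x,w):=w^T(\hess f)(x)\,w\]
on $\R^n\times\R^n$. It is nonnegative if and only if $f$ is convex.

\bigskip\noindent
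A subset $S$ of a finite-dimensional real vector space $V$ is a
\emph{spectrahedral shadow} if
\[S=\{p\in V\mid\exists y\in\R^h:\text{$M(p,y)$ is positive semidefinite}\}\]
for some affine map $M$ into the real symmetric matrices of some size. These are
the sets for which ``$p\in S$'' can be used as a constraint on an unknown $p$ in a
semidefinite program. One would like to impose such constraints for the following
three convex cones, where $d$ is even.
\begin{itemize}
\item The cone $\Pos_{n,d}$ of nonnegative forms of degree $d$ in $n$ variables.
\item The cone $\Nor_{n,d}$ of those $f\in\Pos_{n,d}$ for which $f^{1/d}$ is a
norm, a so-called \emph{polynomial norm}. Its elements are the strictly convex
forms or, equivalently, the forms that are convex and positive definite
\cite[Theorem 2.1]{adh}.
\item The cone $\Wit_{m,n}$ of nonnegative functions
\[\C^m\times\C^n\to\R,\quad(x,y)\mapsto(x\otimes y)^*H(x\otimes y)\]
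with a Hermitian matrix $H$. It is linearly isomorphic to the cone of positive maps
$\C^{m\times m}\to\C^{n\times n}$, and it is dual to the set of \emph{separable
states}, i.e., to the convex hull of the matrices $(x\otimes y)(x\otimes y)^*$ with
$|x|=|y|=1$.
\end{itemize}

\noindent
The usual way to handle these cones is to ask for a sum of squares after
multiplication by $|x|^{2r}$. For fixed $r$, each of the conditions
\[(*)\qquad|x|^{2r}p(x)\text{ is sos},\qquad|x|^{2r}b_f(x,w)\text{ is sos},\qquad
|x|^{2r}W(x,y)\text{ is sos}\]
on $p$, $f$ and $W$ defines a spectrahedral shadow inside the closure of the
respective cone. We speak of the \emph{multiplier hierarchies}. The first one goes
back to Reznick \cite{r1}. The second one was introduced by Ahmadi, de Klerk and
Hall under the name of $r$-sos-convexity \cite{adh}. The third one is dual to the
hierarchy of Doherty, Parrilo and Spedalieri \cite{dps}, see \cite{ff}. Each of
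them reaches every \emph{interior} point of its cone at a finite level. Optimal
solutions, however, lie on the boundary. This leads to the following notion.

\begin{df}\label{dfhier}
Let $C$ be a convex subset of a finite-dimensional real vector space. A
\emph{semidefinite hierarchy} for $C$ is a sequence $(S_r)_{r\in\N}$ of
spectrahedral shadows contained in the closure of $C$. It is \emph{complete} if
$C\subseteq\bigcup_rS_r$.
\end{df}

\noindent
The $S_r$ need not be nested and need not have anything to do with sums of squares.
Their descriptions may have any size and any real coefficients, and they need not
be computable from $r$.

\bigskip\noindent
Ahmadi, de Klerk and Hall showed that a form whose Hessian is positive definite
away from the origin is $r$-sos-convex for some $r$. Strictly convex forms like
$x_1^4+x_2^4$ violate this hypothesis. They therefore asked whether there is a
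semidefinite programming hierarchy that captures \emph{all} polynomial norms, see
\cite{adh} and \cite[Open Problem 6.6.1]{hal}. In our terminology, the question is
whether $\Nor_{n,d}$ has a complete semidefinite hierarchy.

\bigskip\noindent
Two kinds of negative results were available. The first kind concerns particular
certificates. No finite set of multipliers works for all nonnegative forms outside
of Hilbert's cases \cite{r2}, and no single level of $r$-sos-convexity works for
all forms with positive definite Hessian \cite{adh}. Moreover, some nonnegative
forms have \emph{bad points} at which every admissible multiplier must vanish
\cite{del,ben}. The second kind concerns arbitrary semidefinite programs, but only
one at a time. Scheiderer proved that $\Pos_{n,d}$ is a spectrahedral shadow only
if all of its elements are sos \cite{s3}. Fawzi proved that the set of separable
states, and hence $\Wit_{m,n}$, is not a spectrahedral shadow if $m,n\ge2$ and
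$m+n\ge6$ \cite{faw}.

\bigskip\noindent
Results of the second kind do not exclude a complete hierarchy. The cone
$\Pos_{3,6}$ is not a spectrahedral shadow, and yet its multiplier hierarchy is
complete \cite{s2}. The same happens for the copositive matrices of size five by
\cite{bkt} and \cite{sv}.

\bigskip\noindent
Our Main Theorem \ref{mainthm} answers the question of Ahmadi, de Klerk and Hall in
the negative for every even $d\ge4$, and it locates the threshold for all three
families of cones.
\begin{itemize}
\item For $d\ge6$, the cone $\Nor_{n,d}$ has a complete semidefinite hierarchy if
and only if $n\le3$. The cone $\Nor_{n,4}$ has one for $n\le3$ and none for
$n\ge6$.
\item For $d\ge4$, the cone $\Pos_{n,d}$ has one if and only if $n\le3$ or
$(n,d)=(4,4)$.
\item For $(m,n)\ne(3,3)$, the cone $\Wit_{m,n}$ has one if and only if
$\min\{m,n\}\le2$.
\end{itemize}
In all positive cases, the multiplier hierarchy is already complete. Exactly three
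cones remain undecided by our arguments, namely $\Nor_{4,4}$, $\Nor_{5,4}$ and
$\Wit_{3,3}$.

\bigskip\noindent
The positive statements follow quickly from known theorems, above all from those of
Scheiderer \cite{s1,s2} and of Dritschel, Klep, McCullough and Vol\v ci\v c
\cite{dkmv}. For the negative statements, we start from Scheiderer's method
\cite{s3}. It shows that the points at which some member of a given spectrahedral
shadow of nonnegative polynomials fails to be a sum of squares of power series all
lie on one hypersurface. Countably many hypersurfaces do not cover an open orbit.
So it suffices to find one element of the cone with one such point, and to move it
around by linear changes of variables.

\bigskip\noindent
For $\Pos_{n,d}$, such elements are classical. For the other two cones, they have
to be constructed, and this is where most of the work lies. The difficulty is that
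$b_f$ and $W$ are polynomials of a very restricted shape. We prescribe a leading
term that is not sos at one zero. Then we enforce global convexity or positivity by
adding large terms that leave this leading term unchanged, see Propositions
\ref{badnorm} and \ref{badmap} below.

\bigskip\noindent
Our results do not conflict with finite convergence for generic objective functions
\cite{nie}. Neither do they apply to relaxations whose constraints depend on the
objective function, like those in \cite{hnw}.

\section{Reminder on sums of squares}

\noindent
This section gathers what we need about sums of squares. We use freely that the sos
forms of a given degree in a given number of variables form a closed cone. We also
use Hilbert's theorem that all elements of $\Pos_{3,4}$ are sos, whereas
$\Pos_{3,6}$ and $\Pos_{4,4}$ contain forms that are not.

\begin{df}\label{dfbad}
Let $p$ be a polynomial on $\R^k$. We call $u\in\R^k$ a \emph{bad point} of $p$ if
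$p(u+X)$ is not sos in the power series ring $\R[[X_1,\dots,X_k]]$.
\end{df}

\noindent
In the literature, the term is mostly used for the local ring instead of its
completion. See \cite{ben} for a comparison. All our bad points will be detected by
the following standard observation.

\begin{lem}\label{leading}
Let $p$ be a polynomial on $\R^k$, let $u\in\R^k$, and let
$\ph\in\R[[T_1,\dots,T_\ell]]^k$ have no constant term. Suppose that $p(u+\ph)\ne0$
and that its homogeneous part of lowest degree is not sos. Then $u$ is a bad point
of $p$.
\end{lem}

\begin{proof}
Otherwise, substitution gives $p(u+\ph)=\sum_iq_i^2$ with power series $q_i$. Let
$e$ be the least order of the $q_i$. The squares of their parts of degree $e$
cannot cancel, so they add up to the lowest part of $p(u+\ph)$.
\end{proof}

\noindent
The next theorem is the special case for spheres of a local-global principle
\cite[Corollary 3.17]{s1}.

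\begin{thm}[Scheiderer]\label{finitezeros}
Suppose that the polynomial $p$ is nonnegative on $S^{n-1}$, that it has only
finitely many zeros there, and that none of them is a bad point of $p$. Then $p$
agrees on $S^{n-1}$ with an sos polynomial.
\end{thm}

\noindent
In dimension two, no hypothesis on the zeros is needed. For scalars this was proved
in \cite{s2}. The matrix version, for compact smooth real surfaces, is in
\cite{dkmv}. We need it only for the sphere, and only for the positive statements
of the Main Theorem.

\begin{thm}[Dritschel, Klep, McCullough and Vol\v ci\v c]\label{surface}
Let $M$ be a symmetric matrix of polynomials on $\R^3$ that is positive
semidefinite at each point of $S^2$. Then $M=Q^TQ$ on $S^2$ for some rectangular
matrix $Q$ of polynomials.
\end{thm}

\noindent
Identities on the sphere are turned into certificates of the type $(*)$ in the
usual way.

\begin{lem}\label{homog}
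Let $M$ be a symmetric matrix of forms of the same even degree $e$ on $\R^n$. If
$M=Q^TQ$ on $S^{n-1}$ for a matrix $Q$ of polynomials, then $|x|^{2r}w^TM(x)w$ is
sos for some $r\in\N$.
\end{lem}

\begin{proof}
Let $Q_0$ and $Q_1$ be the even and the odd part of $Q$. Averaging over $\pm x$
gives $M=Q_0^TQ_0+Q_1^TQ_1$ on $S^{n-1}$. After multiplying their terms by powers
of $|x|^2$, we can assume that $Q_0$ and $Q_1$ are homogeneous of degrees $2j$ and
$2j-1$ with $4j>e$. Then $|x|^{4j-e}M=Q_0^TQ_0+|x|^2Q_1^TQ_1$ on $\R^n$.
\end{proof}

\noindent
We record what these tools give for quartic forms in four variables.

\begin{pro}\label{quaternary}
For each $p\in\Pos_{4,4}$, there is $r\in\N$ such that $|x|^{2r}p$ is sos.
\end{pro}

\begin{proof}
If $p$ has infinitely many zeros on $S^3$, then $p$ is sos by a theorem of Choi,
Lam and Reznick \cite{clr}. By Theorem \ref{finitezeros} and Lemma \ref{homog}, it
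thus suffices to show that no zero $u\ne0$ of $p$ is a bad point. We may assume
$u=(1,0,0,0)$. Set $q:=p(1,X_1,X_2,X_3)$. Since
$p=X_0^4\,q(X_1/X_0,X_2/X_0,X_3/X_0)$, it is enough to show that $q$ is a sum of
squares of power series.

If the quadratic part of $q$ vanishes, then so does its cubic part because of
$q\ge0$. Hence $q\in\Pos_{3,4}$, and $q$ is sos. Otherwise, the splitting lemma
provides analytic coordinates at the origin in which $q=Y_1^2+g(Y_2,Y_3)$. The germ
$g$ is nonnegative, and a nonnegative analytic germ in two variables is a sum of
squares of analytic germs \cite{br}.
\end{proof}

\section{Reminder on spectrahedral shadows}

\noindent
Linear images and dual cones of spectrahedral shadows are again spectrahedral
shadows, see \cite{np}. The following proposition is in essence due to Scheiderer
\cite[Sections 3 and 4]{s3}. The duality argument in it is the factorization
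theorem of Gouveia, Parrilo and Thomas \cite{gpt}, see also \cite{faw}. What
matters for us is that $q$ does not depend on the element of $S$. Since all our
negative results rest on this, we give the proof.

\begin{pro}\label{hypersurface}
Let $V$ be a finite-dimensional space of polynomials on $\R^k$, and let
$\Omega\subseteq\R^k$ be open and semialgebraic. Let $S\subseteq V$ be a
spectrahedral shadow whose elements are nonnegative on $\Omega$. Then there is a
polynomial $q\ne0$ that vanishes at every $u\in\Omega$ which is a bad point of some
element of $S$.
\end{pro}

\begin{proof}
We may assume $S\ne\emptyset$. Write each variable in a description of $S$ as a
difference of two nonnegative variables, and append these to the matrix as diagonal
entries. This shows
\[S=\{\pi(A)\mid A\in L,\ A\succeq0\}\]
for an affine space $L$ of symmetric matrices and a linear map $\pi$ into $V$.
Choose a positive semidefinite $A_0\in L$ of maximal rank. Its range contains the
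range of every positive semidefinite element of $L$. Passing to the matrices
supported on this range, we can assume that $A_0$ is positive definite.

Fix $x\in\Omega$ and minimize $\pi(A)(x)$ over all positive semidefinite $A\in L$.
This semidefinite program is strictly feasible and has a nonnegative value. By
strong duality, there are a square matrix $G$ and a real number $\gamma$ with
\[\pi(A)(x)=\tr(AGG^T)+\gamma^2\qquad\text{for all }A\in L.\]
This is a semialgebraic condition on $(x,G,\gamma)$. We can therefore choose $G$
and $\gamma$ as semialgebraic functions of $x\in\Omega$. Such functions are real
analytic outside of the zero set of some polynomial $q\ne0$ (see \cite{bcr} for
both facts). Now each $p\in S$ is of the form $\pi(R^TR)$ with $R^TR\in L$, and so
\[p(x)=\sum_{i,j}\big(RG(x)\big)_{ij}^2+\gamma(x)^2\qquad(x\in\Omega).\]
If $u\in\Omega$ and $q(u)\ne0$, then Taylor expansion at $u$ shows that $u$ is not
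a bad point of $p$.
\end{proof}

\section{The main result}

\noindent
We first reduce the nonexistence of a complete hierarchy to the existence of a
single bad point. After that, we construct bad points for polynomial norms and for
positive maps.

\begin{thm}\label{orbit}
Let $E\subseteq\R^{k\times k}$ be a subalgebra containing the identity matrix, and
let $V$ be a finite-dimensional space of polynomials on $\R^k$ that is stable under
composition with the invertible elements of $E$. Suppose that $p\in V$ has a bad
point $u$ with $Eu=\R^k$. Let $S_1,S_2,\ldots\subseteq V$ be spectrahedral shadows
consisting of nonnegative polynomials. Then Lebesgue almost every $g\in E$ is
invertible and satisfies
\[p\circ g^{-1}\notin\bigcup_{r\in\N}S_r.\]
\end{thm}

\begin{proof}
Choose $q_r\ne0$ for $S_r$ and $\Omega=\R^k$ as in Proposition \ref{hypersurface}.
Because of $Eu=\R^k$, the function $g\mapsto\det(g)\,q_r(gu)$ is a nonzero
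polynomial on $E$. Hence almost every $g\in E$ is invertible with $q_r(gu)\ne0$ for
all $r$. Since $gu$ is a bad point of $p\circ g^{-1}$, the claim follows.
\end{proof}

\noindent
We will repeatedly use the following compactness argument, which is familiar from
Finsler's lemma.

\begin{lem}\label{finsler}
Let $a$ and $b$ be continuous real functions on a compact space. Suppose that
$b\ge0$ and that $a$ is positive at each zero of $b$. Then $a+Nb$ is positive for
all large $N$.
\end{lem}

\begin{proof}
The open sets $\{a+Nb>0\}$ increase with $N$ and cover the space.
\end{proof}

\noindent
We turn to polynomial norms. The hardest case is that of sextics in four variables.
There, $b_f(\cdot,w)$ lies in $\Pos_{4,4}$ for each fixed $w$. By Proposition
\ref{quaternary}, it has no bad point other than the origin. So the direction $w$
has to vary as well, and we will work with a leading form in five variables.

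\begin{notation}\label{notation}
Up to Proposition \ref{badnorm}, we write points and directions in $\R^3$ as
$x=(t,z)$ and $w=(\tau,v)$ with $t,\tau\in\R$ and $z,v\in\R^2$. We set
\[g(z):=\tfrac14|z|^4,\qquad k(z):=z_1^3z_2-z_1z_2^3,\qquad
H(z):=\hess g(z)=|z|^2I_2+2zz^T.\]
In polar coordinates $z=|z|(\cos\ph,\sin\ph)$, we have $k=\frac14|z|^4\sin4\ph$.
The radial and the angular component of $\nabla k$ are $|z|^3\sin4\ph$ and
$|z|^3\cos4\ph$. The corresponding eigenvalues of $H$ are $3|z|^2$ and $|z|^2$.
Therefore
\[\rho(z):=(\nabla k)^TH^{-1}\nabla k=|z|^4\left(1-\tfrac23\sin^24\ph\right)\]
for $z\ne0$. We set $\rho(0):=0$, so that $\rho$ is continuous and
$\min_v(v^THv+2v^T\nabla k)=-\rho(z)$ for all $z$.
\end{notation}

\begin{lem}\label{fivevar}
There are $\ep>0$ and a binary quartic form $m$ such that
\[p(x):=t^4+t^2|z|^2-2\ep tz_1^3+m(z)\]
has the following properties:
\begin{enumerate}[(a)]
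\item $p(x)>\rho(z)$ for all $x\ne0$.
\item The quartic form $B(t,z,v):=v^TH(z)v+2v^T\nabla k(z)+p(t,z)$ is not sos.
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to achieve (b) together with $p\ge\rho$. Indeed, adding a small
positive multiple of $|z|^4$ to $m$ then gives (a), and it preserves (b) since the
sos cone is closed.

We try $m=|z|^4+s$ with a small binary quartic form $s$. For $z=(\cos\ph,\sin\ph)$,
the difference $p-\rho$ equals
\[h_{\ep,s}(t,\ph):=t^4+t^2+\tfrac23\sin^24\ph-2\ep t\cos^3\ph+s(\cos\ph,\sin\ph).\]
As $p-\rho$ is even, homogeneous and continuous, it is nonnegative as soon as
$h_{\ep,s}$ is nonnegative on the strip $\R\times[-\frac\pi8,\frac{7\pi}8]$.

On this strip, $h_{0,0}$ is nonnegative and has the four zeros $(0,j\pi/4)$,
$j\in\{0,1,2,3\}$, all with positive definite Hessian. Fix small disks around them.
For small $(\ep,s)$, the function $h_{\ep,s}$ is positive on the rest of the strip.
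On the $j$-th disk, it is strictly convex and has a critical point $(t_j,\ph_j)$
that depends smoothly on $(\ep,s)$. Let $\mu_j(\ep,s)$ be its value at that point.
The derivative of $(\mu_0,\dots,\mu_3)$ with respect to $s$ at $(0,0)$ is the
evaluation of $s$ at four pairwise linearly independent vectors. It is therefore
onto $\R^4$. By the implicit function theorem, we can choose $s$ as a function of
small $\ep>0$ such that $s\to0$ for $\ep\to0$ and $\mu_0=\dots=\mu_3=0$. Then
$p\ge\rho$, and $B$ has four zeros of the form $(t_j,\cos\ph_j,\sin\ph_j,v_j)$.
From $4t_j^3+2t_j=2\ep\cos^3\ph_j$, we get
\begin{equation}\label{limit}
t_j/\ep\to\cos^3(j\pi/4)\qquad\text{for }\ep\to0.
\end{equation}

Suppose that $B=\sum_iQ_i^2$ with quadratic forms $Q_i$. Since $B(t,0,v)=t^4$, each
$Q_i(t,0,v)$ is a multiple of $t^2$. So
\[Q_i=a_it^2+t\,\ell_i(z)+q_i(z)+v^TA_iz\]
with linear forms $\ell_i$, quadratic forms $q_i$, matrices $A_i$ and
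$\sum_ia_i^2=1$. After an orthogonal transformation of the tuple $(Q_i)_i$, we have
$a_1=1$ and $a_i=0$ for $i>1$. Now $B$ contains no monomials $t^3z_a$ and no
monomials $t^2z_av_b$. This forces $\ell_1=0$ and $A_1=0$. Hence $Q_1=t^2+q_1(z)$,
and this form vanishes at the four zeros. Consequently, the $4\times4$ matrix with
the rows
\[\left(\cos^2\ph_j,\ \cos\ph_j\sin\ph_j,\ \sin^2\ph_j,\ t_j^2/\ep^2\right)\]
is singular. By \eqref{limit}, it converges for $\ep\to0$ to
\[\begin{pmatrix}
1&0&0&1\\ 1/2&1/2&1/2&1/8\\ 0&0&1&0\\ 1/2&-1/2&1/2&1/8
\end{pmatrix}.\]
This limit is invertible, since its first three columns are independent and the
alternating sum of its rows is $(0,0,0,3/4)$. So $B$ is not sos for small $\ep>0$.
\end{proof}

\noindent
Next, we realize $B$ as the leading form of the Hessian of a convex polynomial. We
denote by $F_j$ the homogeneous part of degree $j$ of a polynomial $F$.

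\begin{lem}\label{affine}
Let $\ep$, $m$, $p$ and $B$ be as in Lemma \ref{fivevar}, and set
\[G:=\tfrac1{30}t^6+\tfrac1{12}t^4|z|^2-\tfrac\ep3t^3z_1^3+\tfrac12t^2m(z).\]
There are $N,c>0$ such that $F:=g+tk+G+N|z|^6$ satisfies the following:
\begin{enumerate}[(a)]
\item $b_F(x,w)\ge c|x|^4|w|^2$ for all $x$ and $w$.
\item $b_F(x,w)\ge\frac12\tau^2p(x)+c|x|^4|w|^2$ for $|x|\ge1$ and all $w$.
\item $F_6$ is positive definite.
\item The part of lowest degree of $b_F((t,z),(1,v))$, as a polynomial in
$(t,z,v)$, is $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $F^0:=g+tk+G$. Using $\partial_t^2G=p$, we calculate
\begin{equation}\label{expansion}
b_{F^0}(x,w)=\left(v^THv+2\tau v^T\nabla k+\tau^2p\right)+\tfrac16t^4|v|^2+R(x,w)
\end{equation}
where
\[R:=t\,v^T(\hess k)v+2\tau v^T\nabla_z\partial_tG
+v^T\left(\hess_zG-\tfrac16t^4I_2\right)v.\]
For $\tau=1$, all terms outside of the parentheses in \eqref{expansion} have degree
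at least five in $(t,z,v)$. The same holds for
\[b_{|z|^6}=6|z|^4|v|^2+24|z|^2(z^Tv)^2\ge6|z|^4|v|^2.\]
This proves (d) for every $N$.

\medskip\noindent
\textbf{Near the origin.} By Lemma \ref{fivevar}(a) and compactness, there is
$\theta\in(0,1)$ with $\rho\le\theta^2p$. The Cauchy--Schwarz inequality gives
$(v^T\nabla k)^2\le\theta^2p\cdot v^THv$. So the expression in parentheses in
\eqref{expansion} is at least $(1-\theta)(|z|^2|v|^2+\tau^2p)$. Now $p$ is positive
definite, and $|x|^4\le2t^4+2|z|^2$ for $|x|\le1$. Hence there is $c_1>0$ with
\[b_{F^0}-R\ge c_1\left(|z|^2|v|^2+|x|^4|w|^2\right)\qquad\text{for }|x|\le1.\]
The entries of $\nabla_z\partial_tG$ and of $\hess_zG-\frac16t^4I_2$ are quartic
forms that vanish for $z=0$. They are thus bounded by a constant times $|z||x|^3$.
This yields a constant $C$ with
\[|R|\le C|x|\left(|z|^2|v|^2+|z||v|\cdot|x|^2|w|\right)
\le2C|x|\left(|z|^2|v|^2+|x|^4|w|^2\right).\]
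Therefore we find $\delta\in(0,1]$ such that
$b_{F^0}\ge\frac12c_1|x|^4|w|^2$ for $|x|\le\delta$. Adding $N|z|^6$ with $N>0$
preserves this inequality.

\medskip\noindent
\textbf{Away from the origin.} On $[0,1/\delta]\times S^2\times S^2$, consider the
continuous function
\[a(\lambda,x,w):=\lambda^2b_g(x,w)+\lambda b_{tk}(x,w)+b_G(x,w)-\tfrac12\tau^2p(x).\]
For $z=0$, it equals $\frac12\tau^2+\frac16|v|^2>0$. For $v=0$, it equals
$\frac12p(x)>0$. By Lemma \ref{finsler}, there are $N,c_2>0$ such that
$a+Nb_{|z|^6}\ge c_2$ on this compact set. For $|x|\ge\delta$, we evaluate at
$(1/|x|,x/|x|,w/|w|)$ and obtain
\[b_F(x,w)\ge\tfrac12\tau^2p(x)+c_2|x|^4|w|^2.\]
This proves (a) and (b) with $c:=\min\{c_1/2,c_2\}$. Finally, $\lambda=0$ and $w=x$
give $30F_6(x)=b_{F_6}(x,x)>0$ on $S^2$, which is (c).
\end{proof}

\noindent
The homogenization of a convex polynomial is in general not convex. For $F$, this
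can be repaired by adding a large constant first.

\begin{pro}\label{badnorm}
Let $d$ be even. Suppose that $d\ge6$ and $n\ge4$, or that $d=4$ and $n\ge6$. Then
there is $f\in\Nor_{n,d}$ such that $b_f$ has a bad point $(e_0,e_1)$ with linearly
independent $e_0,e_1\in\R^n$.
\end{pro}

\begin{proof}
Let $e_0$ and $e_1$ be the first two unit vectors. It suffices to treat the
smallest $n$, since we can add $d$-th powers of further variables.

\medskip\noindent
\textbf{Degree four.} Ahmadi and Parrilo \cite{ap} found a convex quartic form $h$
on $\R^4$ such that $b_h$ is not sos. After adding a small multiple of the fourth
power of the norm, we can assume that $h$ is moreover positive definite. Then
$f(x_0,x_1,y):=x_0^4+x_1^4+h(y)$ lies in $\Nor_{6,4}$. We have
$b_f((1,0,y),(0,1,y'))=b_h(y,y')$, and Lemma \ref{leading} applies.

\medskip\noindent
\textbf{A criterion for higher degrees.} Let $d\ge6$. We will add to the polynomial
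$F$ from Lemma \ref{affine} nonnegative multiples of $|z|^6$ and of
$|x|^8,|x|^{10},\dots,|x|^d$. This preserves (a)--(d) of that lemma. The result,
again called $F$, will have degree $d$ and a positive definite part $F_d$. For
$M>0$, consider the form
\[f(x_0,x):=Mx_0^d+\sum_{j=4}^dx_0^{d-j}F_j(x)\]
on $\R^4$. The polynomial $F$ is convex and has a critical point with value $0$ at
the origin, so $F\ge0$. Hence $f$ is positive definite. Because of
\[b_f((1,t,z),(0,1,v))=b_F((t,z),(1,v)),\]
the point $(e_0,e_1)$ is bad by Lemmata \ref{leading}, \ref{fivevar}(b) and
\ref{affine}(d).

It remains to make $f$ convex. Set $F':=\sum_j(d-j)F_j$,
$F'':=\sum_j(d-j)(d-j-1)F_j$ and
\[J(x,w):=b_F(x,w)+2w^T\nabla F'(x)+F''(x).\]
Then $b_f((1,x),(1,w))=J(x,w)+d(d-1)M$. Now $b_f$ is continuous, and it is
homogeneous of even degree in each of its two arguments. So $f$ is convex for large
$M$ provided that $J$ is bounded below on $\R^3\times\R^3$. On each bounded set of
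points $x$, we have $|\nabla F'|\le C|x|^3$ for some $C$, and Lemma \ref{affine}(a)
gives $J\ge F''-C^2|x|^2/c$. It therefore suffices to show that $J(x,w)\ge0$ for
all $w$ when $|x|$ is large.

\medskip\noindent
\textbf{Degree six.} Here $F'=2g+tk$ and $F''=\frac12|z|^4$. Let $|x|\ge1$. From
$k^2\le\frac1{16}|z|^8$ and $p\ge\rho\ge\frac13|z|^4$, we get
\[2|\tau k|\le\tfrac12\tau^2p+\frac{2k^2}p\le\tfrac12\tau^2p+\tfrac38|z|^4.\]
From $|\nabla g|=|\nabla k|=|z|^3$, we get
\[2\left|v^T(2\nabla g+t\nabla k)\right|\le6|x||z|^3|v|
\le\tfrac18|z|^4+72|x|^2|z|^2|v|^2.\]
Add $N'|z|^6$ to $F$, which changes neither $F'$ nor $F''$. By Lemma
\ref{affine}(b), we then have
\[J(x,w)\ge\left(c|x|^4+6N'|z|^4-72|x|^2|z|^2\right)|v|^2.\]
This is nonnegative for $N'\ge216/c$.

\medskip\noindent
\textbf{Degree at least eight.} Add $|x|^8+|x|^{10}+\dots+|x|^d$ to $F$. Then
$b_F\ge|x|^{d-2}|w|^2$ and $F_{d-1}=0$. Moreover, $F_{d-2}$ is positive definite,
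for $d=8$ by Lemma \ref{affine}(c). For $|x|\to\infty$, we thus have
$|\nabla F'|=O(|x|^{d-3})$ and
\[J(x,w)\ge F''(x)-\frac{|\nabla F'(x)|^2}{|x|^{d-2}}=2F_{d-2}(x)+O(|x|^{d-3}).\]
The right-hand side is positive for large $|x|$.
\end{proof}

\noindent
We now come to positive maps, and we drop Notation \ref{notation}. A polynomial in
$x\in\C^2$ and $\bar x$ is of \emph{type} $(i,j)$ if it is homogeneous of degree
$i$ in $x$ and of degree $j$ in $\bar x$. Our construction can produce a positive
definite quartic leading form only if it has no parts of type $(4,0)$ or $(0,4)$.
So we need such a form that is not sos. The functional in the next proof is of the
Cayley--Bacharach kind studied by Blekherman \cite{ble}.

\begin{lem}\label{typequartic}
There is a positive definite quartic form $f$ on $\C^2=\R^4$ that is not sos and
that can be written as
\[f=\alpha+2\re\left(\bar x_1C_1(x)+\bar x_2C_2(x)\right)\]
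with a real-valued $\alpha$ of type $(2,2)$ and with $C_1,C_2$ of type $(3,0)$.
\end{lem}

\begin{proof}
Set
\[g_1:=4|x_1|^2-6|x_2|^2-3x_1^2+9x_2^2,\qquad
g_2:=x_1x_2+x_1\bar x_2-\bar x_1x_2\]
and $f_0:=|g_1|^2+|g_2|^2$. Only the types $(1,1)$ and $(2,0)$ occur in $g_1$ and
$g_2$. So $f:=f_0-\eta|x|^4$ has the required shape for each $\eta\in\R$. In the
real coordinates given by $x_1=\sqrt3\,u_1+\ii u_2$ and $x_2=u_3/\sqrt3+\ii u_4$,
we have
\begin{align*}
g_1&=3u_1^2+7u_2^2+u_3^2-15u_4^2-6\sqrt3\,\ii\,(u_1u_2-u_3u_4),\\
g_2&=u_1u_3-u_2u_4-\sqrt3\,\ii\,(u_1u_4-u_2u_3).
\end{align*}
If the three binomials vanish at $u\in\R^4\setminus\{0\}$, then either only one
$u_i$ is nonzero or all $u_i^2$ are equal. In both cases, $\re g_1\ne0$. Hence
$f_0$ is positive definite, and so is $f$ for small $\eta>0$.

Set $(\delta_1,\dots,\delta_4):=(3,7,1,-15)$. Define a linear functional $L$ on the
quartic forms by
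\[L(u_i^4):=1+\frac4{\delta_i},\qquad L(u_i^2u_j^2):=1\ \ (i\ne j),\qquad
L(u_1u_2u_3u_4):=1,\]
and let it vanish on all other monomials. For
$Q=\sum_it_iu_i^2+\sum_{i<j}s_{ij}u_iu_j$ and $T:=\sum_it_i$, we get
\[L(Q^2)=T^2+4\sum_{i=1}^4\frac{t_i^2}{\delta_i}
+(s_{12}+s_{34})^2+(s_{13}+s_{24})^2+(s_{14}+s_{23})^2.\]
This is nonnegative, because the Cauchy--Schwarz inequality yields
\[t_4^2=(T-t_1-t_2-t_3)^2
\le(4+3+7+1)\left(\frac{T^2}4+\frac{t_1^2}3+\frac{t_2^2}7+t_3^2\right).\]
It is zero if $Q$ is the real or the imaginary part of $g_1$ or $g_2$. Thus
$L(f_0)=0$. On the other hand, $L$ is positive on all monomials occurring in
$|x|^4$, so $L(|x|^4)>0$. For $\eta>0$, we obtain $L(f)<0$, and $f$ is not sos.
\end{proof}

\begin{pro}\label{badmap}
Let $m\ge3$ and $n\ge4$. Then some $W\in\Wit_{m,n}$ has a bad point $(e,e')$ with
$e\ne0$ and $e'\ne0$.
\end{pro}

\begin{proof}
Since $W$ may ignore variables, we can assume $(m,n)=(3,4)$. We use the coordinates
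$(x_0,x)$ on $\C^3$ and $(y_0,y,y_3)$ on $\C^4$, where $x,y\in\C^2$, and we work in
the chart $x_0=y_0=1$. There we need a nonnegative polynomial that has degree at
most one in each of the four groups of variables $x$, $\bar x$, $(y,y_3)$ and
$(\bar y,\bar y_3)$. Such a polynomial homogenizes to an element of $\Wit_{3,4}$.
The bad point will be the origin of the chart.

\medskip\noindent
\textbf{Construction.} Take $f$ from Lemma \ref{typequartic}. The form
$\alpha+2\re(\bar x_2C_2)$ agrees with $f$ for $x_1=0$. By Lemma \ref{finsler}, we
can therefore replace $f$ by a small positive multiple of itself to achieve that
\[\psi:=\alpha+2\re(\bar x_2C_2)+|x_1|^2|x|^2\]
is positive definite. Choose complex bilinear forms $P_1,P_2,P_3$ on
$\C^2\times\C^2$ and a complex linear form $\ell$ with
\[C_1(x)=x_1P_2(x,x)-x_2P_1(x,x)\qquad\text{and}\qquad C_2(x)=\ell(x)P_3(x,x).\]
The latter is possible because binary forms split over $\C$. Choose moreover a
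real-valued polynomial $q(x,y)$ that is of type $(1,1)$ both in $x$ and in $y$ and
satisfies
\[q(x,x)=\alpha+|x_1|^2|x|^2+|P_3(x,x)|^2+|\ell(x)x_2|^2.\]
It exists since the right-hand side is real-valued of type $(2,2)$. Now set
\begin{align*}
\beta&:=P_3(x,y)-\overline{\ell(x)}\,y_2,&\Psi&:=q-|\beta|^2,\\
\Delta&:=y-x-(P_1(x,y),P_2(x,y)),&D&:=x_1y_2-x_2y_1.
\end{align*}
Then $\Psi(x,x)=\psi(x)$. For $N>0$, the polynomial
\[W:=|\Delta|^2+2\re(\bar x_1D)+N|D|^2+q+|y_3|^2-2\re(\bar y_3\beta)\]
obeys the degree restrictions, and we have $W=|y_3-\beta|^2+U$ with
\begin{equation}\label{ufar}
U:=|\Delta|^2+2\re(\bar x_1D)+N|D|^2+\Psi.
\end{equation}
Observe that $D=(x_1\Delta_2-x_2\Delta_1)+(x_1P_2-x_2P_1)$. With
$\gamma:=(-x_1\bar x_2,|x_1|^2)$, completing the square therefore gives
\begin{equation}\label{unear}
U=|\Delta+\gamma|^2+N|D|^2+\Phi
\end{equation}
where
\[\Phi:=\Psi-|x_1|^2|x|^2+2\re\big(\bar x_1(x_1P_2-x_2P_1)\big).\]
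This is a real quartic form in $(x,y)$ with $\Phi(x,x)=f(x)$.

\medskip\noindent
\textbf{The bad point.} For small $x$, the equation $\Delta+\gamma=0$ has a unique
solution $y$. It is real analytic in $x$ and satisfies $y=x+O(|x|^2)$. Substitute
this $y$ and $y_3=\beta$ into $W$. Then $D=O(|x|^3)$, and \eqref{unear} shows that
the result is $f(x)+O(|x|^5)$. By Lemma \ref{leading}, the origin is a bad point
for every $N$. It remains to show $U\ge0$ for large $N$.

\medskip\noindent
\textbf{Nonnegativity for small $x$.} Since $f$ is positive definite and $\Phi$ is
homogeneous, there is $\kappa>0$ such that $\Phi(x,y)\ge0$ whenever
$|y-x|\le\kappa|x|$. For such $(x,y)$, we get $U\ge0$ from \eqref{unear}. For all
other $(x,y)$, we have $|x|+|y|\le(1+2/\kappa)|y-x|$. Each term of $\Phi$ has
degree at least two in $(x,\bar x)$. So there is a constant $C$, independent of
$N$, such that these $(x,y)$ satisfy
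\[|\Delta+\gamma|\ge(1-C|x|)\,|y-x|\qquad\text{and}\qquad
|\Phi|\le C|x|^2|y-x|^2.\]
Hence there is $\delta>0$ such that $U\ge0$ for $|x|\le\delta$, all $y$ and all
$N>0$.

\medskip\noindent
\textbf{Nonnegativity for $|x|\ge\delta$.} If $x,y\ne0$ and $D=0$, then $y=\zeta x$
with $\zeta\in\C\setminus\{0\}$, and $\Psi(x,y)=|\zeta|^2\psi(x)>0$. Lemma
\ref{finsler} on $S^3\times S^3$ provides $N_0,c>0$ with
$\Psi+N_0|D|^2\ge c|x|^2|y|^2$ for all $x$ and $y$. For $N=N_0+N_1$ with $N_1>0$,
it follows from \eqref{ufar} that
\[U\ge|\Delta|^2+c|x|^2|y|^2-|x|^2/N_1.\]
Choose $\eta>0$ so small that $|\Delta|\ge\frac12|x|$ whenever $|x|\ge\delta$ and
$|y|\le\eta$. Then
\[U\ge\left(\min\left\{\tfrac14,c\eta^2\right\}-1/N_1\right)|x|^2\]
for $|x|\ge\delta$ and all $y$. This is nonnegative for large $N_1$.
\end{proof}

\begin{main}\label{mainthm}
Let $m,n\in\N$, and let $d\ge4$ be even.
\begin{enumerate}[(a)]
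\item If $d\ge6$, then $\Nor_{n,d}$ has a complete semidefinite hierarchy if and
only if $n\le3$. The cone $\Nor_{n,4}$ has one if $n\le3$ and has none if $n\ge6$.
\item The cone $\Pos_{n,d}$ has a complete semidefinite hierarchy if and only if
$n\le3$ or $(n,d)=(4,4)$.
\item If $m\le n$ and $(m,n)\ne(3,3)$, then $\Wit_{m,n}$ has a complete
semidefinite hierarchy if and only if $m\le2$.
\end{enumerate}
In each positive case, the multiplier hierarchy $(*)$ is complete. In each negative
case, the cone has an element such that every semidefinite hierarchy misses almost
all of its transforms under $\mathrm{GL}_n(\R)$ or
$\mathrm{GL}_m(\C)\times\mathrm{GL}_n(\C)$, respectively.
\end{main}

\begin{proof}
The negative cases come from Theorem \ref{orbit}. Note that each cone is stable
under the group in question.

For (a), take $f$ from Proposition \ref{badnorm}. Let $E$ consist of the maps
$(x,w)\mapsto(gx,gw)$ with $g\in\R^{n\times n}$. Since $e_0$ and $e_1$ are linearly
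independent, we have $E(e_0,e_1)=\R^n\times\R^n$. The linear map $h\mapsto b_h$
sends the members of a hierarchy for $\Nor_{n,d}$ to spectrahedral shadows of
nonnegative polynomials, and $b_{h\circ g}(x,w)=b_h(gx,gw)$. So the hierarchy
misses $f\circ g^{-1}$ for almost every $g$.

For (b), suppose that $n\ge4$ and $(n,d)\ne(4,4)$. By Hilbert's theorem, there is a
nonnegative form $h$ of some degree $e\in\{4,6\}$ with $e\le d$ in $x_2,\dots,x_n$
that is not sos. By Lemma \ref{leading}, the first unit vector is a bad point of
$x_1^{d-e}h\in\Pos_{n,d}$. Here we take $E=\R^{n\times n}$.

For (c), take $W$ from Proposition \ref{badmap} and
$E=\C^{m\times m}\times\C^{n\times n}$, acting on $\C^m\times\C^n$.

We turn to the positive cases. For $n=3$, apply Theorem \ref{surface} and Lemma
\ref{homog} to $\hess f$ in (a) and to the form itself in (b). Forms in fewer
variables can be treated as ternary forms, after which one sets the additional
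variables to zero. The case $\Pos_{4,4}$ is Proposition \ref{quaternary}.

Finally, the elements of $\Wit_{1,n}$ are obviously sos, so let $W\in\Wit_{2,n}$.
The real space of Hermitian forms on $\C^2$ is spanned by $|x|^2$ and the
components of
\[h(x):=\left(|x_1|^2-|x_2|^2,\ 2\re(x_1\bar x_2),\ 2\im(x_1\bar x_2)\right),\]
and $x\mapsto h(x)/|x|^2$ maps $\C^2\setminus\{0\}$ onto $S^2$. Regarding $y$ as an
element of $\R^{2n}$, we can thus write
\[W(x,y)=|x|^2\,y^TM\left(h(x)/|x|^2\right)y\]
with a symmetric matrix $M$ of affine functions on $\R^3$ that is positive
semidefinite on $S^2$. By Theorem \ref{surface}, we have $M=Q^TQ$ on $S^2$. If the
entries of $Q$ have degree at most $r$, then $|x|^{2r}Q(h(x)/|x|^2)$ is a matrix of
polynomials, and $|x|^{4r}W$ is sos.
\end{proof}

\noindent
In particular, there is a strictly convex sextic form in four variables that is not
$r$-sos-convex for any $r$. By duality, the Main Theorem also limits the finite
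convergence of relaxations, i.e., of approximations from the outside.

\begin{cor}\label{separable}
Let $m\ge3$ and $n\ge4$. Let $T_1,T_2,\ldots$ be spectrahedral shadows of Hermitian
matrices, each of which contains all separable states on $\C^m\otimes\C^n$. Then
there is a Hermitian matrix $H$ such that
\[\inf\{\tr(H\sigma)\mid\sigma\in T_r\}<\min\{\tr(H\sigma)\mid\sigma\text{ separable}\}
\qquad\text{for all }r\in\N.\]
\end{cor}

\begin{proof}
The dual cones of the $T_r$ form a semidefinite hierarchy for $\Wit_{m,n}$. Let $H$
belong to a transform of the function $W$ from Proposition \ref{badmap} that this
hierarchy misses. Then all the infima are negative, whereas the minimum is
nonnegative.
\end{proof}

\noindent
We close with an example showing that no symmetry of the feasible set is needed for
this phenomenon.

\begin{ex}
Let $K\subseteq\R^3$ be compact with nonempty interior. Let $T_1,T_2,\ldots$ be
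spectrahedral shadows in the dual of the space of polynomials of degree at most
six, each containing the evaluations at all points of $K$. The moment relaxations
of any description of $K$ by polynomial inequalities are of this kind. Fix a
positive definite ternary sextic form $h$ that is not sos, and an open ball
$\Omega\subseteq K$. For $u\in\Omega$, the polynomial $h_u(x):=h(x-u)$ has the
minimum $0$ on $K$, attained only at $u$. By Lemma \ref{leading}, $u$ is a bad
point of $h_u$. Proposition \ref{hypersurface}, applied to the dual cones of the
$T_r$, now shows that almost every $u\in\Omega$ satisfies
\[\inf\{L(h_u)\mid L\in T_r\}<0\qquad\text{for all }r\in\N.\]
\end{ex}

\end{document}
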